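\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{definition*}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\LC}{\mathcal{L}^{\mathrm{Comm}}}
\newcommand{\LT}{\mathcal{L}^{\mathrm{CT}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}\ }

\begin{document}
\title{The Price of Decentralized Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consumers buy a product selfishly and review it altruistically. Reviews are public, and whatever a reviewer omits is lost. We determine when such a society approaches full-information welfare as it becomes patient, and how fast. With commitment and finitely many quality levels, the smallest welfare loss has the order of an optimal transport cost between bad and good qualities. It vanishes if and only if a Hall marriage condition holds. With normal utilities, regret is almost linear in the effective horizon, whereas a platform with private memory attains logarithmic regret. Without commitment, under monotone likelihood ratios, a stationary equilibrium with two messages is efficient in the limit for all priors whenever commitment is. With two qualities and a mild tail condition, the best cheap talk equilibrium asymptotically loses at most $2+\ln z$ times as much as commitment, where $z$ is the ratio of the prior odds to the odds at which a consumer is indifferent. This factor is the best possible for every prior.
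\end{abstract}

\section{Introduction}\label{sec:INT}

Can consumers learn whether a product is worth buying if all they have is each other's reviews? If reviews are truthful, a few unlucky experiences can end the sales of a good product, and no later evidence corrects the mistake. A platform can prevent this by collecting experiences in private and releasing them later. Consumers who write public reviews have no such option, because an experience is either published at once or forgotten.

\citet{SS} introduced a model of this situation. Each consumer buys only when it is in her own interest, and then writes the review that is best for later consumers. They show that reviews are noisy, whether or not reviewers can commit to a reporting rule. Their analysis leaves open what the noise achieves. Does it restore efficient learning? How much is lost by having no platform? And can reviewers without commitment sustain useful communication over an infinite horizon? This paper answers these questions for a patient society.

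The basic obstacle is that the last consumer to buy must have been willing to buy. However much has been learned, the decision to abandon the product is taken from a favorable public belief and rests on a single experience. Society must therefore either wait for an extremely bad experience or risk abandoning a good product. With two qualities, this is the only first-order cost. The smallest loss is asymptotic to a reservation value, computed from the lower tail of the likelihood ratio by one scalar equation.

With more qualities, a second force appears. A bad product stays on sale only while it is confused with good ones, and reviews can determine \emph{which} good ones. The best partner for a bad quality is a good quality that one experience can rule out, but the prior limits the supply of each partner. Theorem~\ref{thm:commit} shows that the smallest loss has the order of the resulting transport cost. It follows that learning is efficient in the limit exactly when a marriage condition holds. It also follows that decentralization is expensive. With normal utilities and an effective horizon of $n$ consumers, regret is $n^{1-o(1)}$, against $O(\ln n)$ for a platform.

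Lack of commitment is much less costly. Theorem~\ref{thm:stat} constructs a stationary cheap talk equilibrium in which every reviewer says either ``stop'' or ``continue''. In the model of Smirnov and Starkov, its loss vanishes and is within a logarithmic factor of the commitment optimum. Theorem~\ref{thm:ct} constructs history-dependent equilibria that come within a constant factor, and finds the worst-case constant for every prior. For normal utilities and an indifferent first consumer, commitment asymptotically halves the loss.

Section~\ref{sec:LIT} discusses related work and Section~\ref{sec:MOD} sets up the model. Section~\ref{sec:EX} explains the main trade-off with two qualities, and Section~\ref{sec:EQ} gives the general result under commitment. Section~\ref{sec:CT} treats cheap talk, and Section~\ref{sec:CON} concludes. The Appendix contains the proofs.

\section{Literature Review}\label{sec:LIT}

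The closest paper is \citet{SS}, to whom the model is due. They consider two qualities and a fixed discount factor, and study the shape of communication. Under commitment they describe a rule that pools experiences near the purchase cutoff. For infinite-horizon cheap talk they obtain necessary conditions on equilibria. They give no welfare rates, and do not construct an infinite-horizon cheap talk equilibrium in which learning goes on. \citet{BV} study prosocial reviewers with verifiable evidence and find that disclosure is polarized and positively biased. \citet{AGL} study communication along an infinite sequence of decision makers in an organization. Our proofs do not rely on the results of these papers.

In the literature on incentivized exploration, a planner remembers what she does not disclose \citep{KMP,MSS,CH}. \citet{KL} characterize approximate efficiency with public messages and heterogeneous tastes. Their designer also has private memory, and her approximately efficient policy is to accumulate evidence silently before releasing it. We measure the cost of not having that memory.

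In observational learning, agents receive signals whatever they do. Unbounded likelihood ratios yield learning with two states \citep{SmSo}, and \citet{KLLR} identify excludability as the relevant condition with many states. Signal tails govern the speed of learning \citep{HMT,RV}, and there are limits to what a planner can gain through disclosure \citep{BHJ}. Extreme likelihood ratios also govern testing with finite memory \citep{HC}. Our condition differs from excludability: it uses only pairwise comparisons of states, and it depends on the prior through capacity constraints.

We use several classical ideas. The reservation value has the form introduced by \citet{Wei}. The upper bound under commitment implements a splitting of beliefs \citep{AM,KG}, here by agents who do not know the state. The stationary equilibrium uses the fact that a team optimum is optimal for each member \citep{Rad}, which \citet{SST} apply to herding. The history-dependent equilibria use self-generation \citep{APS}, with delay replacing public randomization in the spirit of \citet{FM}.

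\section{The Model}\label{sec:MOD}

\subsection{Primitives}

\paragraph{Product.} A product is sold at a fixed price $c$. Its quality $\theta$ is drawn from a full-support prior $p_1$ on a finite set $\Theta\subset\mathbb R\setminus\{c\}$. The sets of good qualities $G=\{\theta\in\Theta:\theta>c\}$ and bad qualities $B=\Theta\setminus G$ are nonempty.

\paragraph{Consumers.} In period $t=1,2,\dots$, a new consumer reads all past reviews and forms the public belief $p_t$. She buys if and only if $\E_{p_t}[\theta]\ge c$. A buyer privately observes her utility $v_t$. Given $\theta$, utilities are independent with mean $\theta$ and density $f_\theta$. The densities are positive on a common open interval and vanish outside it.

\begin{assumption*}
The densities $(f_\theta)_{\theta\in\Theta}$ are linearly independent, and their pairwise Kullback--Leibler divergences are finite.
\end{assumption*}

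Linear independence is automatic with two qualities. Both conditions hold for normal utilities, by which we mean $v_t\sim\mathcal N(\theta,\sigma^2)$.

\paragraph{Reviews.} A buyer publishes a message $m_t\in[0,1]$. When doing so she cares about the utility of later consumers, net of the price and discounted by $\beta\in(0,1)$. A consumer who does not buy leaves no review. The belief then stays fixed, and nobody buys again. We write $\delta=1-\beta$. All limits are taken as $\delta\to0$ with the other primitives fixed.

\subsection{Histories, State Variables, Strategies}

The review history is $R_t=(m_1,\dots,m_{t-1})$. A \emph{norm} specifies, measurably, a distribution of $m_t$ for every $(R_t,v_t)$. The \emph{stake} of quality $\theta$ is
\[
w_t(\theta)=p_t(\theta)\,|\theta-c|,\qquad \nu=w_1 .
\]
We write $w(S)=\sum_{\theta\in S}w(\theta)$ and $|w|=w(\Theta)$. Consumer $t$ buys if and only if $w_t(G)\ge w_t(B)$. We assume that the first consumer buys.

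\subsection{Welfare and Equilibrium Definitions}

Let $N\le\infty$ be the total number of purchases. Normalized welfare is $\delta\,\E\sum_{t\le N}\beta^{t-1}(v_t-c)$. Its shortfall from the full-information level $\nu(G)$ is the \emph{loss}
\begin{equation}\label{eq:loss}
\Loss=\sum_{g\in G}\nu(g)\,\E_g\big[\beta^N\big]+\sum_{b\in B}\nu(b)\,\E_b\big[1-\beta^N\big].
\end{equation}
\emph{Regret} is the unnormalized loss $\Loss/\delta$. The loss with commitment, $\LC$, is the infimum of \eqref{eq:loss} over all norms. This is the interpretation of commitment as a social norm proposed by \citet{SS}.

\begin{definition*}
A \emph{cheap talk equilibrium} is a norm together with a public belief at every history, such that beliefs follow Bayes' rule on the path of play, and every buyer sends only messages that maximize her objective given $p_t$ and $v_t$. It is \emph{stationary} if messages and updating depend on the history only through $p_t$.
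\end{definition*}

Let $\LT$ be the infimum of \eqref{eq:loss} over cheap talk equilibria, so that $\LT\ge\LC$. In our constructions, an unused message is treated like one of the messages in use. There is no public randomization device.

\section{Two-Quality Model with Commitment}\label{sec:EX}

This section gives the intuition for the case $\Theta=\{L,H\}$ with $L<c<H$. Let $\Lambda=f_H(v)/f_L(v)$ be the likelihood ratio of an experience, and let $z_t=w_t(H)/w_t(L)$. Thus $z_t$ is the ratio of the public odds to the odds at indifference, and consumer $t$ buys if and only if $z_t\ge1$.

Suppose a review ends sales with probability $\alpha_\theta$ in state $\theta$. Per unit of bad stake, the period costs $\delta$ through a bad purchase and $z_t\alpha_H$ through mistaken abandonment. In return it removes a fraction $\alpha_L$ of the bad stake. Since $z_t\ge1$, the cost per unit removed is at least the minimum of $(\delta+\alpha_H)/\alpha_L$ over all tests. By the Neyman--Pearson lemma, this minimum is the solution $\lambda$ of
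\begin{equation}\label{eq:lam}
\E_L\big[(\lambda-\Lambda)^+\big]=\delta .
\end{equation}

To attain this cost, reviewers should end sales when $\Lambda<\lambda$, and $z_t$ should stay close to one. Each period without a stop raises $z_t$. So reviewers must also occasionally certify the product as good, which makes the absence of certification bad news and brings $z_t$ back down. Certification can rest on many experiences, because consumers keep buying while favorable evidence accumulates. Its cost is therefore negligible, and the total loss is asymptotic to $\nu(L)\lambda$.

For example, if $\Prob_L(\Lambda\le x)$ is of order $x^\gamma$ near zero, the loss is of order $\delta^{1/(1+\gamma)}$. Under truthful reviews it does not vanish, since the first review already ends the sales of a good product with positive probability.

\section{General Model with Commitment}\label{sec:EQ}

For $b\in B$ and $g\in G$, define $\lambda_{bg}$ by
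\[
\int(\lambda_{bg}f_b-f_g)^+\,dv=\delta .
\]
As $\delta\to0$, it decreases to $\kappa_{bg}=\operatorname{ess\,inf}f_g/f_b$. A \emph{matching} is an array $\gamma_{bg}\ge0$ with $\sum_g\gamma_{bg}=\nu(b)$ for all $b$ and $\sum_b\gamma_{bg}\le\nu(g)$ for all $g$. Matchings exist because $\nu(G)\ge\nu(B)$. Let
\[
T(\delta)=\min_{\gamma\text{ a matching}}\ \sum_{b,g}\gamma_{bg}\,\lambda_{bg}.
\]

\begin{theorem}\label{thm:commit}
There is a constant $A>0$, depending only on the stakes $\nu$, such that
\[
A\,T(\delta)\ \le\ \LC\ \le\ (1+o(1))\,T(\delta).
\]
With two qualities, $\LC=(1+o(1))\,\nu(L)\lambda$.
\end{theorem}

The upper bound comes from a norm with two phases. In the first, reviews sort the product into a pair $\{b,g\}$ in the proportions $\gamma_{bg}$, or certify it as good. The reviews do not discriminate between the two members of a pair, so everybody keeps buying. In the second phase, the procedure of Section~\ref{sec:EX} is applied to the pair. The lower bound must also cover norms that use the same good stake to support several bad stakes in turn. We show that such reuse saves at most a constant factor.

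Say that $b$ is \emph{distinguishable} from $g$ if $\kappa_{bg}=0$, so that one experience can be arbitrarily strong evidence for $b$ against $g$.

\begin{corollary}\label{cor:hall}
$\LC\to0$ if and only if, for every $S\subseteq B$,
\begin{equation}\label{eq:hall}
\nu(S)\ \le\ \nu\big(\{g\in G:\text{some $b\in S$ is distinguishable from $g$}\}\big).
\end{equation}
\end{corollary}

In particular, efficiency does not require any experience that rules out all good qualities at once.

\begin{corollary}\label{cor:normal}
For normal utilities, let $D=\max_\gamma\min\{g-b:\gamma_{bg}>0\}$, where the maximum is over matchings. Then
\[
\LC=\exp\Big(-\big(D/\sigma+o(1)\big)\sqrt{2\ln(1/\delta)}\Big).
\]
\end{corollary}

The rate need not be set by the closest pair of qualities. If $c-1$, $c+1$ and $c+3$ are equally likely, then $D=4$.

For comparison, consider a platform that observes utilities, stays silent for $n$ periods, and then announces its posterior, much as in \citet{KL}. Its error probability is exponentially small in $n$, so a suitable $n$ gives a loss of $O(\delta\ln(1/\delta))$. Its regret is $O(\ln(1/\delta))$, whether or not \eqref{eq:hall} holds. By Corollary~\ref{cor:normal}, the regret of the best norm under normal utilities is $(1/\delta)^{1-o(1)}$.

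\section{Cheap Talk Model}\label{sec:CT}

\subsection{Stationary Equilibria}

Assume in this section the monotone likelihood ratio property (MLRP): $f_{\theta'}/f_\theta$ is continuous and strictly increasing whenever $\theta'>\theta$. Let $b^*=\max B$, $g^*=\min G$ and $\lambda=\lambda_{b^*g^*}$.

\begin{theorem}\label{thm:stat}
Suppose $b^*$ is distinguishable from $g^*$. For every $\beta$ there is a stationary cheap talk equilibrium in which every buyer sends each of two messages, ``stop'' and ``continue'', with positive probability. Whenever $\lambda<1$, its loss is at most
\[
|\nu|\,\lambda\,\big(2+\ln(1/\lambda)\big),
\]
which tends to zero. If $b^*$ is not distinguishable from $g^*$, there are priors at which even $\LC$ is bounded away from zero.
\end{theorem}

Under MLRP, then, efficiency for all priors requires the same condition with and without commitment. The equilibrium is the best sequence of cutoffs for a team whose members pass on a single bit. Team optimality gives each reviewer the right incentives, and MLRP makes consumers willing to follow the advice.

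\subsection{The Value of Commitment}

We now take the setting of \citet{SS}. There are two qualities, and $\Lambda$ is continuous and strictly increasing in $v$ with range $(0,\infty)$. We add the tail condition
\begin{equation}\label{eq:tail}
\liminf_{x\to0}\ \E_L[\Lambda\mid\Lambda\le x]\,/\,x\ >\ 0 .
\end{equation}
It holds for normal utilities and for the power tails of Section~\ref{sec:EX}.

\begin{theorem}\label{thm:ct}
Under \eqref{eq:tail},
\[
\limsup_{\delta\to0}\ \LT/\LC\ \le\ 2+\ln z_1 .
\]
The constant is sharp: for every $z_1\ge1$ and $\varepsilon>0$, there are densities satisfying all our assumptions for which $\liminf\LT/\LC\ge2+\ln z_1-\varepsilon$. For normal utilities, $\liminf\LT/\LC\ge2$, so the ratio tends to $2$ when $z_1=1$.
\end{theorem}

The factor $2$ arises because a reviewer cannot commit to stop early. After an extremely bad experience she is nearly sure that the product is bad. She weighs the risk of a mistake against the cost of further bad purchases, and gives almost no weight to the risk that a later reviewer abandons a good product. For her to stop at odds near $\lambda$, the remaining cost of bad purchases must itself be near $\lambda$. With thin tails, mistaken abandonment costs another $\lambda$. Under commitment, only the second cost is of first order.

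The term $\ln z_1$ is the cost of bringing the public belief down to indifference. A reviewer would like to overstate her experience, since a higher belief protects a good product. Favorable reviews must therefore be followed by additional delay.

The equilibrium that attains the bound uses at most two messages per period. A reviewer either reports whether her experience was very good, says nothing, or decides whether to stop. Her task depends on the continuation payoffs promised to earlier reviewers, so the equilibrium is not stationary.

\section{Conclusion}\label{sec:CON}

Altruistic reviews can overcome the failure of myopic social learning. Under commitment they do so exactly when the bad qualities can be matched with enough good qualities that a single experience can rule out. In the two-quality model with normal utilities, removing the platform's memory raises regret from logarithmic to almost linear, while removing commitment as well costs only a constant factor.

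With more than two qualities, two questions remain open. We have not found the exact constant in Theorem~\ref{thm:commit}. Nor do we know whether \eqref{eq:hall} suffices for efficiency under cheap talk outside the case covered by Theorem~\ref{thm:stat}.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand\thesubsection{A.\arabic{subsection}}

\subsection{Supplementary Lemmas}

We use the weighted form of Hall's marriage theorem \citep{Gale}: a matching supported on a given set of pairs exists if and only if $\nu(S)\le\nu(J)$ for every $S\subseteq B$, where $J$ is the set of good qualities paired with some member of $S$.

\begin{lemma}\label{lem:lam}
Fix $b\in B$ and $g\in G$, and write $\lambda=\lambda_{bg}$.
\begin{enumerate}
\item $\lambda\le1+\delta$, and $\lambda\downarrow\kappa_{bg}<1$ as $\delta\to0$.
\item If a randomized test of one experience has rejection probabilities $\alpha_\theta$, then $\alpha_g\ge\lambda\alpha_b-\delta$. Equality holds for the test that rejects on $\{f_g<\lambda f_b\}$.
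\item $\delta\ln(1/\delta)=o(\lambda)$.
\item For normal utilities, $\ln(1/\lambda)\sim\frac{g-b}{\sigma}\sqrt{2\ln(1/\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi(x)=\int(xf_b-f_g)^+$ is convex and at least $x-1$. It vanishes on $[0,\kappa_{bg}]$ and is strictly increasing afterwards. As $f_b\ne f_g$, this gives part 1. Part 2 follows from $\int\phi\,(\lambda f_b-f_g)\le\Psi(\lambda)$ for $0\le\phi\le1$.

Next,
\begin{equation}\label{eq:sandwich}
\tfrac\lambda2\,\Prob_b(f_g/f_b<\lambda/2)\ \le\ \delta\ \le\ \lambda\,\Prob_b(f_g/f_b<\lambda).
\end{equation}
Part 3 is immediate if $\kappa_{bg}>0$. Otherwise $\lambda\to0$, and integrability of $\ln(f_b/f_g)$ under $b$ gives $(\delta/\lambda)\ln(1/\lambda)\to0$. Then also $(\delta/\lambda)\ln(\lambda/\delta)\to0$, and we add the two limits. For normal utilities, $\ln\Prob_b(f_g/f_b<x)\sim-\sigma^2(\ln x)^2/(2(g-b)^2)$ as $x\to0$, so \eqref{eq:sandwich} gives part 4.
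\end{proof}

For a nonzero vector of stakes $w\ge0$, let $\Loss(w)$ be the infimum of \eqref{eq:loss} with $w$ in place of $\nu$. It is homogeneous of degree one. Uninformative reviews give
\begin{equation}\label{eq:silent}
\Loss(w)\le\min\{w(G),w(B)\}.
\end{equation}
Let $\mathcal K=\{w\ge0:w(G)\ge w(B)\}$ be the convex cone on which consumers buy. For $w\in\mathcal K$, put
\[
\bar\Loss(w)=\sup\big\{\Loss(w+\tilde w):\ \tilde w\ge0,\ |\tilde w|\le\delta^2|w|,\ w+\tilde w\in\mathcal K\big\}.
\]
Suppose a norm with finitely many messages keeps everybody buying up to an almost surely finite stopping time $\hat t$. Let $w_R(\theta)=w(\theta)\Prob_\theta(R)$ for each history $R$ at that time. Continuing almost optimally from each $R$ shows that
\begin{equation}\label{eq:concat}
\Loss(w)\le\delta\sum_{b\in B}w(b)\,\E_b[\hat t\,]+\sum_R\Loss(w_R).
\end{equation}

\begin{lemma}[Sorting]\label{lem:sort}
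Let $w=w^1+\dots+w^K$ with nonzero $w^j\in\mathcal K$, and let $\delta\le1/2$. Then
\[
\Loss(w)\le\sum_j\bar\Loss(w^j)+C\,|w|\,\delta\ln(1/\delta),
\]
where $C$ depends only on $K$ and the densities.
\end{lemma}

\begin{proof}
By linear independence, $\phi\mapsto(\int\phi f_\theta)_\theta$ maps the bounded functions onto $\mathbb R^\Theta$. So there is $\varepsilon_0\in(0,1/2)$ such that a binary review can have any prescribed state-dependent probabilities in $[\frac12-\varepsilon_0,\frac12+\varepsilon_0]$. Pick distinct $q_1,\dots,q_K$ in this interval, and let $P^j$ be the law of independent coin tosses with bias $q_j$. For a binary string $R$ and $w(\theta)>0$, set
\[
\Prob_\theta(R)=\sum_j\frac{w^j(\theta)}{w(\theta)}P^j(R).
\]
Under this law, the conditional probability that the next symbol is $1$ is an average of the $q_j$. Hence some norm generates it. The stakes after $R$ are $w_R=\sum_jP^j(R)\,w^j\in\mathcal K$, so everybody buys.

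Let $\pi_j=|w^j|/|w|$. Let $\hat t$ be the first time at which $\sum_{i\ne j}\pi_iP^i(R)\le\delta^2\pi_jP^j(R)$ for some $j$. Put $\varrho=\max_{i\ne j}\big(\sqrt{q_iq_j}+\sqrt{(1-q_i)(1-q_j)}\big)<1$. Markov's inequality for $\sqrt{P^i/P^j}$ gives
\[
\sum_j\pi_jP^j(\hat t>n)\le\sum_{i\ne j}\sqrt{K\pi_i\pi_j}\;\varrho^n/\delta\le K^{3/2}\varrho^n/\delta .
\]
Therefore $\sum_\theta w(\theta)\E_\theta[\hat t\,]\le C|w|\ln(1/\delta)$. At a history where the stopping condition holds for $j$, we have $\Loss(w_R)\le P^j(R)\bar\Loss(w^j)$. The probabilities $P^j(R)$ of these histories sum to at most one. Now apply \eqref{eq:concat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:commit}}

Steps 1 and 2 prove the lower bounds, and Steps 3 and 4 the upper bound. For a given norm, let
\[
X_t=\sum_b\nu(b)\Prob_b(N\ge t),\qquad Y_t=\sum_g\nu(g)\Prob_g(N=t),
\]
so that $\Loss=\sum_{t\ge1}(\beta^tY_t+\delta\beta^{t-1}X_t)$. Every bounded sequence $(Q_t)$ satisfies
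\begin{equation}\label{eq:abel}
\sum_{t\ge1}\beta^t(Q_t-Q_{t+1})=Q_1-\delta\sum_{t\ge1}\beta^{t-1}Q_t .
\end{equation}

\step{1}{Every norm loses at least $A\,T(\delta)$.}
Let $\lambda^*=\min_\gamma\max\{\lambda_{bg}:\gamma_{bg}>0\}$, so that $T\le\nu(B)\lambda^*$. No matching is supported on the pairs with $\lambda_{bg}<\lambda^*$. By Hall's theorem there are $S\subseteq B$ and $J\subseteq G$ such that $\nu(S)>\nu(J)$, and $\lambda_{bg}\ge\lambda^*$ for all $b\in S$ and $g\in G\setminus J$. For $x>0$ and $y\ge0$, define
\[
Q(x,y)=\frac{((x-y)^+)^2}{x}=\max_{0\le\tau\le1}\big[(2\tau-\tau^2)x-2\tau y\big].
\]
Let $Q_t=\E[Q(w_t(S),w_t(J));\,N\ge t]$. Then $0\le Q_t\le X_t$.

Fix a history at which consumer $t$ buys. Write $x=w_t(S)$, $y=w_t(J)$, $\alpha_\theta=\Prob_\theta(N=t\mid R_t)$ and $\bar\alpha=\sum_{b\in S}w_t(b)\alpha_b/x$. Bayes' rule gives $\E[w_{t+1}(\theta);N>t\mid R_t]=w_t(\theta)(1-\alpha_\theta)$. Using $\tau=(x-y)^+/x$ at every successor, we obtain
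\[
\E\big[Q(w_{t+1}(S),w_{t+1}(J));N>t\mid R_t\big]\ge(2\tau-\tau^2)(1-\bar\alpha)x-2\tau y\ge Q(x,y)-2\bar\alpha(x-y)^+ .
\]
Since the consumer buys, $w_t(G\setminus J)\ge(x-y)^+$. Lemma~\ref{lem:lam} gives $\alpha_g\ge(\lambda^*\bar\alpha-\delta)^+$ for $g\in G\setminus J$. Hence $\sum_gw_t(g)\alpha_g\ge(x-y)^+(\lambda^*\bar\alpha-\delta)$. Taking expectations,
\[
Y_t\ge\tfrac12\lambda^*(Q_t-Q_{t+1})-\delta X_t .
\]
By \eqref{eq:abel}, $\Loss\ge\frac12\lambda^*(Q_1-\Loss)$. Since $\lambda^*\le2$, this gives $\Loss\ge\lambda^*Q_1/4$. Let $\varepsilon_\nu$ be the smallest positive number of the form $\nu(S')-\nu(J')$ with $S'\subseteq B$ and $J'\subseteq G$. Then
\begin{equation}\label{eq:bottle}
\Loss\ge\frac{\varepsilon_\nu^2}{4\nu(B)}\,\lambda^*\ge\frac{\varepsilon_\nu^2}{4\nu(B)^2}\,T(\delta).
\end{equation}

\step{2}{With two qualities, every norm loses at least $(1-o(1))\nu(L)\lambda$.}
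At a buying history, $w_t(H)\alpha_H\ge w_t(L)\alpha_H\ge w_t(L)(\lambda\alpha_L-\delta)$. Thus $Y_t\ge\lambda(X_t-X_{t+1})-\delta X_t$, and \eqref{eq:abel} gives $\Loss\ge\nu(L)\lambda/(1+\lambda)$. This proves the claim if $\kappa_{LH}=0$. Similarly, $\alpha_H\ge\kappa_{LH}\alpha_L$ gives $Y_t\ge\kappa_{LH}(X_t-X_{t+1})$, and hence $\Loss\ge\nu(L)\kappa_{LH}$. This proves the claim if $\kappa_{LH}>0$.

\step{3}{If $\one_{bg}$ puts unit stakes on $b$ and $g$ and none elsewhere, then $\bar\Loss(\one_{bg})\le(1+o(1))\lambda_{bg}$.}
Write $\lambda=\lambda_{bg}$ and $\mathcal A=\{f_g<\lambda f_b\}$, and fix $\varepsilon\in(0,1/4)$. Consider the review that says ``stop'' with probability $\min\{1,\varepsilon/\Prob_b(\mathcal A)\}$ on $\mathcal A$, and says ``continue'' otherwise. Let $\alpha_\theta$ be the probability of ``stop'', and let $n=\lceil\varepsilon/\alpha_b\rceil$. For small $\delta$, Lemma~\ref{lem:lam} gives
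\[
\alpha_b\ge\delta,\qquad\alpha_g\le\lambda\alpha_b,\qquad\varepsilon\le n\alpha_b\le2\varepsilon,\qquad n(\alpha_g+\delta)\le\lambda n\alpha_b+\delta .
\]
For the last inequality, note that $n=1$ if $\Prob_b(\mathcal A)>\varepsilon$, and $\alpha_g+\delta=\lambda\alpha_b$ otherwise.

Start from $\one_{bg}+\tilde w\in\mathcal K$, where $\tilde w\ge0$ and $|\tilde w|\le2\delta^2$. Use this review until the first ``stop'', for at most $n$ periods. For $1\le i\le n$ and small $\delta$,
\[
(1-\alpha_g)^i-(1-\alpha_b)^i\ge(1-\lambda)\,\delta\,(1-2\varepsilon)>2\delta^2 .
\]
After $i$ messages ``continue'', the stakes are therefore $(1-\alpha_b)^i\one_{bg}+w'$, with $0\ne w'\in\mathcal K$ and $w'(B)\le2\delta^2$. So consumers keep buying, and $\bar\Loss(w')=O(\delta^2)$ by \eqref{eq:silent}.

The histories ending in ``stop'' carry a total good stake of at most $n\alpha_g+2\delta^2$. Apply \eqref{eq:silent} to them, and Lemma~\ref{lem:sort} to the history with $n$ messages ``continue''. Using \eqref{eq:concat} and taking the supremum over $\tilde w$,
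\[
\bar\Loss(\one_{bg})\le\lambda n\alpha_b+(1-\alpha_b)^n\,\bar\Loss(\one_{bg})+O(\delta\ln(1/\delta)).
\]
Since $1-(1-\alpha_b)^n\ge(1-2\varepsilon)n\alpha_b$, we get $\bar\Loss(\one_{bg})\le\lambda/(1-2\varepsilon)+O(\varepsilon^{-1}\delta\ln(1/\delta))$. The last term is $o(\lambda)$ by Lemma~\ref{lem:lam}, and $\varepsilon$ was arbitrary.

\step{4}{$\LC\le(1+o(1))T(\delta)$.}
For an optimal matching, write $\nu=\sum\gamma_{bg}\one_{bg}+\nu^0$, where $\nu^0\ge0$ is supported on $G$. Apply Lemma~\ref{lem:sort} to the nonzero terms. The claim follows from Step~3, the bound $\bar\Loss(\nu^0)=O(\delta^2)$, and part 3 of Lemma~\ref{lem:lam}. \qed

\paragraph{Proof of Corollaries \ref{cor:hall} and \ref{cor:normal}.}
We have $T(\delta)\to\min_\gamma\sum\gamma_{bg}\kappa_{bg}$. By Hall's theorem, this limit is zero exactly when \eqref{eq:hall} holds. By \eqref{eq:bottle} and Step~4, $\LC$ has the same order as $\lambda^*$. Part 4 of Lemma~\ref{lem:lam} then gives Corollary~\ref{cor:normal}. \qed

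\subsection{Proofs for Section \ref{sec:CT}}

\subsubsection*{Proof of Theorem \ref{thm:stat}}

\step{1}{A team problem.}
Suppose that buyer $t$ says ``stop'' if and only if $v_t<x_t$, and that her advice is followed. The cutoff $x_t$ may be an endpoint of the support. Writing $F_\theta$ for the c.d.f.\ of $f_\theta$, welfare at belief $p$ is
\[
\sum_\theta p(\theta)(\theta-c)h(\theta),\qquad h(\theta)=\delta\sum_{t\ge1}\beta^{t-1}\prod_{i<t}\big(1-F_\theta(x_i)\big).
\]
This is continuous on the compact product space of cutoff sequences, so it has a maximum. For each full-support $p$ with $\E_p[\theta]\ge c$, let $x(p)$ be the smallest optimal first cutoff. By MLRP, ``continue'' leads to another such belief. By the principle of optimality, using $x(\cdot)$ in every period is optimal.

\step{2}{The team optimum is an equilibrium.}
Let $h$ refer to the cutoffs that follow ``continue''. It is at least $\delta$, and by MLRP it is nondecreasing in $\theta$. The reviewer's gain from ``continue'' over ``stop'' has the sign of
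\begin{equation}\label{eq:gain}
W(v)=\sum_\theta p(\theta)(\theta-c)h(\theta)f_\theta(v)\ \ge\ h(g^*)\sum_\theta p(\theta)(\theta-c)f_\theta(v).
\end{equation}
The ratio $W/f_{g^*}$ is continuous and strictly increasing. It tends to $-\infty$ at the bottom of the support, because $\kappa_{b^*g^*}=0$. Also $\int W\ge0$ by \eqref{eq:gain}. So $W$ changes sign exactly once, at an interior point.

Holding later cutoffs fixed, $x(p)$ maximizes $\int_{v\ge x}W$ over $x$, so it is that point. Hence the reviewer's strategy is optimal and both messages are used. By \eqref{eq:gain}, expected quality after ``stop'' is below $c$. Consumers therefore follow both messages. Unused messages are read as ``stop''.

\step{3}{The loss.}
The equilibrium does at least as well as any cutoff sequence. Let $x$ solve $f_{g^*}(x)=\lambda f_{b^*}(x)$, and put $\alpha=F_{b^*}(x)$. Use $x$ for $n=\lceil\ln(1/\lambda)/\alpha\rceil$ periods and never stop afterwards. By MLRP, $\E_b[1-\beta^N]\le n\delta+\lambda$ for all $b\in B$, and $\E_g[\beta^N]\le nF_{g^*}(x)$ for all $g\in G$. Since $\delta+F_{g^*}(x)=\lambda\alpha$, both are at most $\lambda(2+\ln(1/\lambda))$.

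Finally, if $\kappa_{b^*g^*}>0$, take a prior with $\nu(G)\ge\nu(B)$ and $\nu(b^*)>\nu(G\setminus\{g^*\})$. Then \eqref{eq:hall} fails, so $T(\delta)$ and $\LC$ are bounded away from zero. \qed

\subsubsection*{Preliminaries for Theorem \ref{thm:ct}}

Let $\Phi(x)=\Prob_L(\Lambda\le x)$ and $\bar\Phi=1-\Phi$, and put
\[
\Lambda^-(x)=\E_L[\Lambda\mid\Lambda\le x],\qquad\Lambda^+(x)=\E_L[\Lambda\mid\Lambda>x].
\]
Both functions are continuous and increasing. In state $H$, the two events have probabilities $\Phi\Lambda^-$ and $\bar\Phi\Lambda^+$. Also $\Psi(x)=\Phi(x)(x-\Lambda^-(x))$.

At any history, let $N'$ be the number of remaining purchases, including the current one. Define
\[
s=\E_L[\beta^{N'}],\qquad a=\E_H[\beta^{N'}],\qquad\ell=1-s,\qquad h=1-a .
\]
Once sales have ended, $s=a=1$. Primes on these values refer to the next period. At a buying history,
\begin{equation}\label{eq:PK}
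s=\beta\,\E_L[s'],\qquad a=\beta\,\E_H[a'].
\end{equation}
The reviewer maximizes $z\Lambda h'-\ell'$, or equivalently $s'-z\Lambda a'$. The loss is $\nu(L)(\ell+z_1a)$, evaluated at the initial history.

\begin{lemma}\label{lem:r}
For every $K>0$ there are arbitrarily large $r$ with $r\,\Lambda^-(r)^{-K}\le\Lambda^+(r)\le r^2$.
\end{lemma}

\begin{proof}
Let $\Pi(r)=\E_L(\Lambda-r)^+=\bar\Phi(r)(\Lambda^+(r)-r)$. It is positive, tends to zero, and has derivative $-\bar\Phi$.

If the second inequality failed on a half-line, then $-(\ln\Pi)'=1/(\Lambda^+-r)$ would be integrable at infinity. This contradicts $\Pi\to0$.

Suppose the first inequality failed on a half-line. Since $\Lambda^-\to1$ and $1-\Lambda^-\le\bar\Phi\Lambda^+$, for large $r$ we would have $\Lambda^+\le2r$ and
\[
\Lambda^+-r\le2Kr(1-\Lambda^-)\le4Kr^2\bar\Phi .
\]
Then $\Pi\le4Kr^2(\Pi')^2$, so $(\sqrt\Pi)'\le-1/(4\sqrt K\,r)$. This contradicts $\Pi>0$.

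For large $r$, the sets on which the two inequalities fail are open and disjoint. Neither contains a half-line, so by connectedness their union does not contain one.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:ct}: upper bound}

\step{1}{Parameters.}
Fix $\eta\in(0,1)$. By \eqref{eq:tail}, there is $\rho\in(0,1)$ with $\Lambda^-(x)\ge\rho x$ for small $x$. Let $K=6(1+\ln(1/\rho)/\eta)$. By Lemma~\ref{lem:r} with exponent $8K$, we can fix $r\ge4$ such that $\varepsilon=-\ln\Lambda^-(r)$ and $\omega=K\varepsilon$ satisfy
\begin{equation}\label{eq:par}
6\omega<1-e^{-\eta},\qquad re^{8\omega}\le\Lambda^+(r)\le r^2 .
\end{equation}
These numbers do not depend on $\delta$. From now on $\delta$ is small. Recall that $\lambda\to0$ and $\delta=o(\lambda)$.

On $[e^\eta\lambda,e^{2\eta}\lambda]$, the function $\ln\Lambda^-$ increases by at most $\eta+\ln(1/\rho)$. This interval contains at least $\eta/(6\varepsilon)$ nonoverlapping intervals of logarithmic length $3\varepsilon$. So on one of them, which we write as $I=[x_0e^{-2\varepsilon},x_0e^{\varepsilon}]$,
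\[
k_0\le\Lambda^-(x)\le e^\omega k_0,\qquad\text{where }k_0=\Lambda^-(x_0e^{-2\varepsilon})\in[\rho\lambda,\,x_0e^{-2\varepsilon}].
\]

\step{2}{States and moves.}
A state $(z,k,s)$ consists of the odds $z$ and the promised values $s$ and $a=ks/z$. We use the coordinates
\[
\zeta=\ln z,\qquad y=2\ln(k/k_0)-6\omega,\qquad u=-\ln s .
\]
Let $\mathcal Z$ be the set of states with
\[
0\le y\le8\omega,\qquad\zeta\ge y,\qquad u\ge U:=x_0e^y+k_0(\zeta-y).
\]
On $\mathcal Z$ we have $z\ge1$, $k_0\le k\le e^{7\omega}k_0$, and $s,a\in(0,1)$. The move prescribed at a state is
\begin{itemize}
\item a \emph{split} if $\zeta\ge y+\varepsilon$;
\item a \emph{wait} if $\zeta<y+\varepsilon$ and $u\ge U+\ln(1/\beta)$;
\item a \emph{test} otherwise.
\end{itemize}
We define each move and check three properties: it satisfies \eqref{eq:PK}, it is optimal for the reviewer given the promises, and it leads to $\mathcal Z$ or to the end of sales. All error terms are uniform over the states at which the move is used.

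In a wait, the review is uninformative and the next state is $(z,k,s/\beta)$. All three properties are immediate.

\step{3}{Splits.}
The reviewer reports whether $\Lambda\le r$ or $\Lambda>r$. In this step, $\Phi$ and $\Lambda^\pm$ are evaluated at $r$. The next states are $(z\Lambda^\pm,k,s^\pm)$, where
\[
\Phi s^-+\bar\Phi s^+=s/\beta,\qquad s^-(1-kr/\Lambda^-)=s^+(1-kr/\Lambda^+).
\]
The first equation gives both parts of \eqref{eq:PK}. The reviewer's payoffs from the two reports are $s^\pm(1-k\Lambda/\Lambda^\pm)$. They are equal at $\Lambda=r$, and $s^->s^+$, so her report is optimal.

Put $d=r(1/\Lambda^--1/\Lambda^+)$. Solving the two equations gives
\[
u^-=u-k\bar\Phi d+o(\lambda),\qquad u^+=u+k\Phi d+o(\lambda).
\]
From $\Phi\Lambda^-+\bar\Phi\Lambda^+=1$ and \eqref{eq:par},
\[
\bar\Phi d=\frac r{\Lambda^+}(e^\varepsilon-1)<e^{-7\omega}\varepsilon,\qquad
\Phi d=\frac r{\Lambda^-}\Big(1-\frac1{\Lambda^+}\Big)>r-1>2\ln r\ge\ln\Lambda^+ .
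\]
These strict inequalities do not involve $\delta$. Hence $u^\pm\ge u+k_0\ln\Lambda^\pm$ for small $\delta$. Since $y$ is unchanged and $\zeta$ falls by at most $\varepsilon$, both successors lie in $\mathcal Z$.

\step{4}{Tests.}
Here $u=U+O(\delta)$, and $u$ and $a$ are of order $\lambda$. Since $0\le\zeta-y<\varepsilon$ and $k_0\le x_0$, we have $U/z\in[x_0e^{-\varepsilon},x_0]$. Moreover $(\beta-s)/(\beta-a)=(1+o(1))U$, and $\Lambda^+\to1$ uniformly on $I$. By the intermediate value theorem, there is $x\in I$ with
\begin{equation}\label{eq:test}
\frac{zx}{\Lambda^+(x)}=\frac{\beta-s}{\beta-a}.
\end{equation}
The reviewer says ``stop'' if $\Lambda\le x$. The odds then fall to $z\Lambda^-(x)<1$, and sales end. Otherwise the odds become $z'=z\Lambda^+(x)$. Let $\alpha=\Phi(x)$, which tends to zero. Condition \eqref{eq:PK} determines the new promises:
\[
1-s'=\frac{\beta-s}{\beta(1-\alpha)},\qquad1-a'=\frac{\beta-a}{\beta(1-\alpha)\Lambda^+(x)} .
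\]
By \eqref{eq:test}, $\ell'=zxh'$. So the cutoff $x$ is optimal for the reviewer.

It remains to show that the new state is in $\mathcal Z$. With $k'=z'a'/s'$, condition \eqref{eq:PK} gives $(1-\alpha)s'(k'-k)=\alpha(k-z\Lambda^-(x))$. Writing $\Delta$ for the change in a coordinate,
\[
\Delta\zeta=\alpha+o(\alpha),\qquad\Delta y=2\alpha\big(1-z\Lambda^-(x)/k\big)+o(\alpha).
\]
Since $x\in I$ and $y\le\zeta<y+\omega$,
\[
y/2-3\omega\le\ln\big(z\Lambda^-(x)/k\big)\le y/2-\omega .
\]
Thus $y$ rises if $y\le\omega$, falls if $y\ge7\omega$, and always moves by $O(\alpha)$. So it stays in $[0,8\omega]$. Also $\Delta y\le6\omega\alpha+o(\alpha)<\Delta\zeta$, so $\zeta\ge y$ is preserved.

For the last constraint, convexity of $\Psi$ and $x\ge e^\eta\lambda$ give $\Psi(x)\ge e^\eta\delta$. Since $x\le zx=u+o(\lambda)$,
\[
\delta\le e^{-\eta}\alpha\big(x-\Lambda^-(x)\big)\le e^{-\eta}\alpha(u-k_0)+o(\alpha\lambda).
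\]
From $s'=(s/\beta)\big(1-\frac\alpha{1-\alpha}(\beta/s-1)\big)$ we get $\Delta u=\alpha u-\delta+o(\alpha\lambda)$. Since $0<x_0e^y-k_0\le u-k_0$,
\[
\Delta U=(x_0e^y-k_0)\Delta y+k_0\Delta\zeta+o(\alpha\lambda)\le6\omega\alpha(u-k_0)+\alpha k_0+o(\alpha\lambda).
\]
Combining these estimates,
\[
\Delta u-\Delta U\ge\alpha(u-k_0)(1-e^{-\eta}-6\omega)-o(\alpha\lambda).
\]
This is positive by \eqref{eq:par}, because $u-k_0\ge(1-e^{-2\varepsilon})\lambda$. So the new state is in $\mathcal Z$.

\step{5}{Conclusion.}
Start at $z=z_1$, $y=0$ and $u=U$. The moves define a norm with Bayesian beliefs. The promises and the true continuation values are both bounded, both satisfy \eqref{eq:PK}, and agree once sales end. Since $\beta<1$, they coincide. The norm is therefore an equilibrium, and its loss is at most
\[
\nu(L)(u+k)=\nu(L)\big(x_0+k_0\ln z_1+e^{3\omega}k_0\big)\le e^{3\eta}\,\nu(L)\lambda\,(2+\ln z_1).
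\]
As $\eta$ was arbitrary, Theorem~\ref{thm:commit} gives the upper bound. \qed

\subsubsection*{Proof of Theorem \ref{thm:ct}: lower bounds}

Suppose that in state $L$, the law of $\ln\Lambda$ is a finite mixture of nondegenerate normal distributions. This includes normal utilities. Standard normal tail estimates give
\begin{equation}\label{eq:thin}
\lim_{x\to0}\frac{\Phi(\tau x)}{\Phi(x)}=0\ \text{ for every }\tau\in(0,1),\qquad\Lambda^+(x)\le C\max\{1,x\}.
\end{equation}
Hence $\Lambda^-(x)/x\to1$ as $x\to0$, so \eqref{eq:tail} holds. Also $\delta\ge(1-\sqrt\tau)\lambda\Phi(\sqrt\tau\lambda)$, which gives
\begin{equation}\label{eq:rare}
\lambda\,\Phi(\tau\lambda)=o(\delta)\quad\text{for every }\tau\in(0,1).
\end{equation}
Define
\[
\chi=\inf\big\{r/\Lambda^+(r):\ \Lambda^-(r)\ge1/(4z_1)\big\}.
\]
By \eqref{eq:thin}, $0<\chi\le1$. We prove that
\begin{equation}\label{eq:lower}
\LT\ge(1-o(1))\,\nu(L)\lambda\,(2+\chi\ln z_1).
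\end{equation}
Fix an equilibrium and $\tau\in(0,1)$. Statements about histories refer to almost every buying history on the path of play. Error terms are uniform over histories and equilibria.

\step{1}{The structure of one period.}
Let $V(\Lambda)$ be the supremum of $z\Lambda h'-\ell'$ over the messages after which the next consumer buys. These messages have $h'\ge\delta$, so $V$ is convex and strictly increasing. The reviewer therefore ends sales exactly when $\Lambda<x$, up to a null set, for some $x\ge0$. If $x>0$, then $V(x)=0$.

For almost every $\Lambda>x$, her message satisfies $zh'=V'(\Lambda)$ and $\ell'=\Lambda V'(\Lambda)-V(\Lambda)$. Let $\mu$ be the measure $dV'/z$ on $(x,\infty)$. Then
\begin{equation}\label{eq:rep}
h'=h_0+\int\one\{r<\Lambda\}\,\mu(dr),\qquad\ell'=\ell_0+\int zr\,\one\{r<\Lambda\}\,\mu(dr),
\end{equation}
where $(h_0,\ell_0)$ is the limit as $\Lambda\downarrow x$. If $x>0$, then $\ell_0=zxh_0$.

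If $r>x$ is in the support of $\mu$, then $h'$ is strictly smaller below $r$ than above it. So the message reveals whether $x<\Lambda<r$. The next consumer buys on this event, and hence
\begin{equation}\label{eq:obey}
z\,\E_L[\Lambda\mid x<\Lambda<r]\ge1 .
\end{equation}
In particular, $zr\ge\max\{1,r\}$.

\step{2}{At every history, $\ell\ge(1-o(1))\lambda h$.}
Let $q_*$ be the essential infimum of $\ell/h$ over histories, so that $\ell_0\ge q_*h_0$. Suppose $q_*\le\tau^2\lambda$. By \eqref{eq:PK} and \eqref{eq:rep},
\[
\ell-q_*h=\delta(1-q_*)+\beta\,\bar\Phi(x)\big(\ell_0-q_*\Lambda^+(x)h_0\big)+\beta\int\bar\Phi(r)\big(zr-q_*\Lambda^+(r)\big)\mu(dr).
\]
For small $\delta$, the integral is nonnegative by \eqref{eq:thin} and Step~1.

Suppose $x>\tau\lambda$. Then $x\ge q_*\Lambda^+(x)$: this is clear if $\Lambda^+(x)\le1/\tau$, and otherwise $x$ is bounded away from zero and \eqref{eq:thin} applies. So the middle term is nonnegative. If instead $x\le\tau\lambda$, the middle term is at least $-q_*\Phi(x)$, which is $o(\delta)$ by \eqref{eq:rare}.

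Thus $\ell-q_*h\ge\delta/2$ at every history, contradicting the definition of $q_*$. So $q_*>\tau^2\lambda$ for small $\delta$, and $\tau$ was arbitrary.

\step{3}{At every history, $za\ge(1-o(1))\lambda s$.}
Whenever $x>0$, we have $zx=\ell_0/h_0\ge q_*$. Since $z\ge1$ and $\Lambda^-(x)\sim x$ near zero,
\[
z\Lambda^-(x)\ge z\Lambda^-\big(\min\{q_*,\lambda\}/z\big)\ge(1-o(1))\lambda .
\]
Counting time from the current history,
\[
s=\E_L\sum_{t\le N'}\beta^t\,\Phi(x_t),\qquad za=\E_L\sum_{t\le N'}\beta^t\,\Phi(x_t)\,z_t\Lambda^-(x_t).
\]
This proves the claim. Put $q=\tau^2\lambda$. It follows that for small $\delta$, $za\ge q$ at every history with $\ell=O(\lambda)$.

\step{4}{The cost of lowering the belief.}
Let $\varphi(z)=1+\chi+\chi\ln z$ on $[1,z_1]$. Let it fall to zero linearly in $\ln z$ on $[z_1,2z_1]$, and vanish afterwards. Then $\varphi$ is Lipschitz in $\ln z$, and $\varphi(z')-\varphi(z)\le\chi\ln(z'/z)$ for $z\le z'$. We claim that for small $\delta$,
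\[
\Gamma:=\ell+\chi za\ \ge\ q\,\varphi(z)\quad\text{at every history.}
\]
Otherwise $M=\operatorname{ess\,sup}(q\varphi(z)-\Gamma)$ is positive and $O(\lambda)$. Take a history with
\begin{equation}\label{eq:near}
q\varphi(z)-\Gamma>\max\{0,\,M-\delta/2\}.
\end{equation}
There $z<2z_1$ and $\ell,a=O(\lambda)$, so $za\ge q$.

Suppose first that $x>\tau\lambda$. By \eqref{eq:rep}, $\ell'\ge zxh'$, so $\ell\ge\beta zx\,\E_L[h']$. Since $\E_H[1-h']=a/\beta=O(\lambda)$, we have $\E_L[1-h']\le\Phi(\sqrt\lambda)+O(\sqrt\lambda)=o(1)$. Thus $\ell\ge qz$. Then $\Gamma\ge q(z+\chi)\ge q\varphi(z)$, contradicting \eqref{eq:near}.

Suppose now that $x\le\tau\lambda$. By \eqref{eq:rare}, $\alpha=\Phi(x)=o(\delta/\lambda)$. By \eqref{eq:obey}, every $r$ in the support of $\mu$ satisfies $r\ge1/(2z_1)$ and
\[
\Lambda^-(r)\ge\Big(1-\frac\alpha{\Phi(r)}\Big)\frac1{2z_1}\ge\frac1{4z_1}.
\]
So $r\ge\chi\Lambda^+(r)$ on that support. Put $\hat z=z\Lambda^+(x)$ and $a_0=1-h_0$. Using \eqref{eq:PK} and \eqref{eq:rep}, and dropping the nonnegative contribution of stopping,
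\begin{align*}
\Gamma&\ge\delta+\beta(1-\alpha)(\ell_0+\chi\hat za_0)+\beta z\int\bar\Phi(r)\big(r-\chi\Lambda^+(r)\big)\mu(dr)\\
&\ge\delta+\beta(1-\alpha)(\ell_0+\chi\hat za_0).
\end{align*}
In particular, $\ell_0=O(\lambda)$.

The messages with values $(h_0,\ell_0)$ are sent exactly when $\Lambda$ lies between $x$ and the bottom of the support of $\mu$, which we take to be $\infty$ if $\mu=0$. This event has positive probability. Conditional on it, the mean of next period's odds in state $L$ is at most $\hat z$. So with positive probability, the successor has values $(h_0,\ell_0)$ and odds $z_0\le\hat z$. At such a successor, $z_0a_0\ge q$ by Step~3. Hence
\[
\ell_0+\chi\hat za_0=(\ell_0+\chi z_0a_0)+\chi z_0a_0(\hat z/z_0-1)\ge q\varphi(z_0)-M+\chi q\ln(\hat z/z_0)\ge q\varphi(\hat z)-M .
\]
Since $\ln(\hat z/z)=O(\alpha)$, we obtain
\[
\Gamma\ge q\varphi(z)-M+\delta-O(\lambda\alpha+\lambda\delta)=q\varphi(z)-M+\delta-o(\delta).
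\]
This contradicts \eqref{eq:near} and proves the claim.

Consider now the initial history. If $\ell>(2+\ln z_1)\lambda$, the loss exceeds the bound in \eqref{eq:lower}. Otherwise $z_1a\ge q$, and
\[
\ell+z_1a=\Gamma+(1-\chi)z_1a\ge q\,(2+\chi\ln z_1).
\]
Since $\tau$ was arbitrary, \eqref{eq:lower} follows. With Theorem~\ref{thm:commit}, this proves the statement about normal utilities.

\step{5}{The constant $\chi$ can be arbitrarily close to one.}
In state $L$, let $\Lambda=\xi Y$ with $\xi$ and $Y$ independent. Here $\xi$ takes the values $\xi_0=1/(8z_1)$ and $\xi_1=2-\xi_0$ with equal probability, and $Y$ is lognormal with mean one. Let $v$ be the increasing affine function of $\ln\Lambda$ that has mean $L$ under this law, and mean $H$ under the law reweighted by $\Lambda$. The resulting densities are normal mixtures with likelihood ratio $\Lambda$, and they satisfy all our assumptions.

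Let the variance of $\ln Y$ tend to zero. For each fixed $r\in(\xi_0,\xi_1)$, we have $\Lambda^-(r)\to\xi_0<1/(4z_1)$. So the constraint in the definition of $\chi$ forces $r\ge\xi_1-o(1)$. The normal distribution has an increasing hazard rate, so for all $t>0$,
\[
\E[Y\mid Y>t]\le\max\{1,t\}\,\E[Y\mid Y>1]=(1+o(1))\max\{1,t\}.
\]
Hence $\Lambda^+(r)\le(1+o(1))\max\{\xi_1,r\}$ uniformly in $r$, and $\chi\to1$. By \eqref{eq:lower} and Theorem~\ref{thm:commit}, the constant $2+\ln z_1$ is sharp. \qed

\end{document}
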